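\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sR}{\mathsf R}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm{perf}}_\infty}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
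\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trc}{trc}

\begin{document}

\title{Linear orders, the $\mathit{TR}$-trace, and zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Campbell, Lind, Malkiewich, Ponto and
Zakharevich. Over any ring spectrum or spectral Waldhausen category, the
$K$-theory of twisted endomorphisms maps to $\TR$ with coefficients, and this
map records traces of iterates, characteristic polynomials, Fuller traces and
Lefschetz zeta functions. Each level of the $S_\bullet$-construction on
endomorphisms is corepresented by a finite linear order, so the only additivity
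we need is that a linear order has no nonconstant cycles. The argument also
shows that the trace is unique.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

If $f$ is a block triangular matrix, then the traces of all its powers depend
only on its diagonal blocks. The reason can be read off from the formula
\[
  \tr(f^n)=\sum f_{i_1i_2}f_{i_2i_3}\cdots f_{i_ni_1}.
\]
The blocks visited by a nonzero term weakly increase and then return to their
starting point, so the term never leaves one block.

The homotopical form of this additivity is a map from the $K$-theory of
endomorphisms to topological restriction homology. Lindenstrauss and McCarthy
\cite{LM} constructed such a map for discrete rings. Campbell, Lind, Malkiewich,
Ponto and Zakharevich \cite{CLMPZ} extended it to ring spectra and spectral
Waldhausen categories, and identified its values with classical invariants.
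Their construction rests on an additivity theorem for equivariant forms of
$\THH$. It uses a spectral enrichment of the iterated $S_\bullet$-construction
\cite{CLMPZ2}, equivariant $K$-theory spectra, bispectra, and a model structure
in which to assemble them.

We show that the observation about triangular matrices can replace all of these.
The proof has two steps.
\begin{itemize}
\item To construct the trace, we compute $\TR$ of finite linear orders.
\item To identify the trace, we evaluate it on the identity of the sphere
spectrum.
\end{itemize}

\subsection{Statement of results: Invariants}

Let $\cC$ be a spectral category, for instance a ring or ring spectrum, and let
$M$ be a $\cC$-bimodule. We make no connectivity assumptions. A
\textbf{twisted endomorphism} is a map $f\colon P\to M\otimes_\cC P$ with $P$ a
perfect $\cC$-module. It has iterates
$f^{\circ n}\colon P\to M^{\otimes_\cC n}\otimes_\cC P$. Write $K(\cC;M)$ for
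the $K$-theory of twisted endomorphisms, and $\widetilde K(\cC;M)$ for the
cofiber of the map $K(\cC)\to K(\cC;M)$ given by zero endomorphisms. The spectrum
$\TR(\cC;M)$, defined with genuine fixed points, comes with ghost maps
$g_n\colon\TR(\cC;M)\to\THH(\cC;M^{\otimes_\cC n})$.

\begin{thm}\label{thm:main}
There is a natural map of spectra
\[
  \trc\colon\widetilde K(\cC;M)\longrightarrow\TR(\cC;M)
\]
such that, for every twisted endomorphism $f$ and every $n\ge1$, the class
$g_n\trc[f]$ is the bicategorical trace $\tr(f^{\circ n})$. It lifts the Dennis
trace with coefficients $g_1\trc\colon\widetilde K(\cC;M)\to\THH(\cC;M)$. The
same holds for the endomorphism $K$-theory of any twisting of spectral
Waldhausen categories.
\end{thm}

Over a commutative ring, the trace is a familiar power series.

\begin{thm}\label{thm:char}
Let $A$ be a discrete commutative ring. The composite
\[
  \widetilde K_0(A;A)\xrightarrow{\ \trc\ }\pi_0\TR(A)
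  \xrightarrow[\cong]{\ w\ }(1+tA[[t]])^\times
\]
with the Hesselholt--Madsen isomorphism sends an endomorphism $f$ of a finitely
generated projective module to $\det(1-tf)$.
\end{thm}

Over a spherical group ring, it counts periodic points.

\begin{thm}\label{thm:fuller}
A based self-map $f$ of a connected, finitely dominated complex $X$ determines a
class $[f]\in K_0(\bS[\Omega X];\bS[\Omega^fX])$. Its $\TR$-trace is the
infinite Fuller trace $R(\Psi^\infty f)$ of \cite{MP}, and its ghost coordinates
are the Reidemeister traces $R(f^{\circ n})$. The image $x\in\pi_0\TR(\bZ)$ of
$\trc[f]$ is the Lefschetz zeta function, in the sense that
\[
  w(x)^{-1}=\zeta_f(t)=\exp\Bigl(\sum_{n\ge1}L(f^{\circ n})\frac{t^n}{n}\Bigr).
\]
\end{thm}

These are the results of \cite[\S1.1]{CLMPZ}. The inverse in the last formula is
not displayed there. It is needed if one uses the same $w$ in both theorems:
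when $X$ is a point, $w(x)=1-t$ and $\zeta_f=(1-t)^{-1}$.

\subsection{Statement of results: Constructing the trace}

An endomorphism with a filtration of length $k$ is a diagram of endomorphisms
indexed by the linear order $\{1<\dots<k\}$. There is a universal such diagram.
It lives over a category with coefficients that we call $U^k$, and
$U^1=(\bS;\bS)$. Theorem~\ref{thm:criterion} says that if a functor $F$
preserves finite sums, and the $k$ elements of the order give an equivalence
$F(U^1)^{\oplus k}\simeq F(U^k)$, then
\[
  \pi_0\Nat(K\End,F)\cong\pi_0F(U^1).
\]
For $F=\TR$ both hypotheses hold already on the simplices of the cyclic bar
construction, and $\trc$ is the transformation that corresponds to
$1\in\pi_0\TR(\bS)$. In short:
\begin{quote}
\emph{To map out of $K$-theory, it is enough to be additive on the universal
flags.}
\end{quote}

\subsection{Connection to the literature}

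Obtaining traces from corepresentability and the Yoneda lemma is the method of
Blumberg, Gepner and Tabuada \cite{BGT}, who classify maps from $K$-theory to
additive invariants. For coefficients in a bimodule, Harpaz, Nikolaus and Saunier
\cite{HNS}, following \cite{Nik}, prove a universal property for the $K$-theory
of twisted endomorphisms and an additivity theorem for $\THH$, and so obtain the
trace to $\THH$. These are the closest earlier arguments. The difference here is
that the target is tested only on the objects $U^k$. No additivity theorem has to
be proved for it, and genuine $\TR$ becomes no harder to treat than $\THH$.

The cosimplicial object that corepresents $S_\bullet$ is well known without
coefficients \cite{DK,LuRot}. The absence of cycles is the mechanism behind the
triangular matrix argument of Dundas and McCarthy \cite{DM}. On $\pi_0$, Ponto
and Shulman \cite{PS} deduce linearity of traces from computations in the shadow
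of an indexing category.

Krause, McCandless and Nikolaus \cite{KMN} develop $\TR$ with coefficients using
Tate constructions, and \cite{DKNP} constructs a noncommutative characteristic
polynomial on $K_0$. Liu and Liu \cite{LL} descend the trace of \cite{CLMPZ} to
endofunctors of stable $\infty$-categories, by the same rectification that we use
in \S\ref{sec:tw}. They also report that a genuine refinement of the trace of
\cite{HNS} is announced in Saunier's thesis. We use no result of
\cite{CLMPZ,CLMPZ2} or of these later papers. In particular we build our own map,
and do not compare it with the point-set zig-zag of \cite{CLMPZ}. It agrees with
any construction that is natural in stable $\infty$-categories and has the stated
values on $\pi_0$ (Remark~\ref{rmk:unique}).

\subsection{Organization}

\S\ref{sec:prelim} recalls traces and $\TR$, and \S\ref{sec:tw} sets up the
category on which our functors are defined. The main argument is in
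\S\ref{sec:add}. We deduce Theorem~\ref{thm:main} in \S\ref{sec:trace}, and
Theorems~\ref{thm:char} and~\ref{thm:fuller} in \S\ref{sec:zeta}.

\section{Preliminaries: bimodules, traces, and $\TR$}\label{sec:prelim}

This section defines the terms in Theorem~\ref{thm:main} and proves the few
standard facts about them that we need.

\subsection{Bimodules and traces}

Spectral categories are small and enriched in orthogonal spectra, with
composition written $\cC(a,b)\wedge\cC(b,c)\to\cC(a,c)$. Modules are
contravariant functors, so over a ring they are left modules. The stable
$\infty$-category $\Perf(\cC)$ is the thick subcategory of modules generated by
the $\cC(-,a)$. Tensor products are derived, and computed by bar constructions.

A \textbf{pair} $(\cC;M)$ is a spectral category with a bimodule. A map of pairs
is a spectral functor $\theta\colon\cC\to\cC'$ with a bimodule map
$M\to\theta^*M'$. We call a pair \textbf{cofibrant} if all the spectra
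$\cC(a,b)$ and $M(a,b)$ are cofibrant. Twisted endomorphisms form a stable
$\infty$-category $\End(\cC;M)$, and a map of pairs acts on them by the base
change $P\mapsto\theta_!P$.

A perfect module $P$ has a dual $P^\vee(b)=\map(P,\cC(-,b))$, and
$P^\vee\otimes_\cC Z\simeq\map(P,Z)$ for every module $Z$. The
\textbf{bicategorical trace} \cite{Po} of $f\colon P\to M\otimes_\cC P$ is
\[
  \tr(f)\colon\ \bS\xrightarrow{\ f\ }P^\vee\otimes_\cC M\otimes_\cC P
  \simeq\THH(\cC;M\otimes_\cC P\wedge P^\vee)\longrightarrow\THH(\cC;M),
\]
where the last map comes from the evaluation $P\wedge P^\vee\to\cC$.

\begin{lem}\label{lem:natural}
A map of pairs sends $\tr(f)$ to the trace of the base change of $f$.
\end{lem}

\begin{proof}
Put $P'=\theta_!P$. The unit $P\to\theta^*P'$ and the map
$P^\vee\to\theta^*P'^\vee$ given by applying $\theta_!$ commute with evaluation.
Together with $M\to\theta^*M'$ they map the displayed composite for $\cC$ to the
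one for $\cC'$. On the second term this is the base change map
$\map(P,M\otimes_\cC P)\to\map(P',M'\otimes_{\cC'}P')$.
\end{proof}

\subsection{Topological restriction homology}

For a cofibrant pair, let $T_n(\cC;M)$ be the homotopy colimit of the simplicial
spectrum with $q$-simplices
\begin{equation}\label{eq:words}
  \bigvee_{(c^i_j)}\ \bigwedge_{i\in\bZ/n}
  \cC(c^i_0,c^i_1)\wedge\dots\wedge\cC(c^i_{q-1},c^i_q)\wedge M(c^i_q,c^{i+1}_0).
\end{equation}
We think of a summand as a cyclic word made of $n$ blocks. Rotating the blocks
makes $T_n$ a genuine $C_n$-spectrum. Its underlying spectrum has two
descriptions,
\begin{equation}\label{eq:unwind}
  \THH(\cC^{\wedge n};M^{\wedge n}_\rho)=T_n(\cC;M)
  \simeq\THH(\cC;M^{\otimes_\cC n}).
\end{equation}
On the left, $\rho$ indicates that the right action is rotated by one place. The
spectrum on the right is the realization of an $n$-fold simplicial spectrum whose
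diagonal is \eqref{eq:words}.

We recall the cyclotomic structure from \cite[\S4]{Mal}; see also \cite{ABG}. If
a spectral category $\cE$ has cofibrant mapping spectra, then the edgewise
subdivision $\sd_nB^{\mathrm{cy}}_\bullet\cE$ of its cyclic bar construction is
levelwise a cofibrant $C_n$-spectrum. The Hill--Hopkins--Ravenel diagonals are
natural $C_s$-equivariant simplicial isomorphisms
$\sd_sB^{\mathrm{cy}}_\bullet\cE\cong\Phi^{C_r}\sd_{rs}B^{\mathrm{cy}}_\bullet\cE$,
compatible with iteration. Take $\cE$ to be the square-zero extension
$\cC\vee M$. Then \eqref{eq:words} is a simplicial subobject of
$\sd_nB^{\mathrm{cy}}_\bullet\cE$ made of wedge summands. The diagonal repeats a
word $r$ times, so it restricts to natural equivalences
\begin{equation}\label{eq:diag}
  T_s(\cC;M)\simeq\Phi^{C_r}T_{rs}(\cC;M).
\end{equation}

\begin{defn}[\cite{LM,CLMPZ}]
The \textbf{restriction maps} are
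$\sR\colon T_{rs}^{C_{rs}}\to(\Phi^{C_r}T_{rs})^{C_s}\simeq T_s^{C_s}$, and
$\TR(\cC;M)$ is the homotopy limit of the $T_n^{C_n}$ along them. The
\textbf{ghost map} $g_n$ is the composite $\TR\to T_n^{C_n}\to T_n$.
\end{defn}

The factorials are cofinal for divisibility. So $\TR$ is the limit of a tower,
and no higher coherence among the equivalences \eqref{eq:diag} is required.

\begin{lem}\label{lem:detect}
Suppose that finitely many maps of cofibrant pairs $(\cC_i;M_i)\to(\cC;M)$ induce
equivalences of underlying spectra $\bigvee_iT_n(\cC_i;M_i)\to T_n(\cC;M)$ for all
$n$. Then $\bigvee_i\TR(\cC_i;M_i)\to\TR(\cC;M)$ is an equivalence.
\end{lem}

\begin{proof}
By \eqref{eq:diag} the given maps are equivalences on all geometric fixed points,
hence equivalences of $C_n$-spectra \cite[XVI.6.4]{May}. Fixed points and limits
of spectra preserve finite sums.
\end{proof}

Now let $Z_n$ be $C_n$-spaces with compatible identifications $Z_{rs}^{C_r}=Z_s$.
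The spectra $\Sigma^\infty_+Z_n$ satisfy \eqref{eq:diag}, so the same definition
gives a spectrum $\TR(Z_\bullet)$.

\begin{lem}\label{lem:ghost}
We have $\pi_0\TR(Z_\bullet)=\lim_n\pi_0(\Sigma^\infty_+Z_n)^{C_n}$, and the ghost
maps are jointly injective on this group.
\end{lem}

\begin{proof}
The tom Dieck splitting \cite[XIX.1]{May} identifies $(\Sigma^\infty_+Z_n)^{C_n}$
with $\bigvee_{d\mid n}\Sigma^\infty_+(Z_d)_{hC_d}$, and $\sR$ with a projection.
So there is no $\lim^1$ term, and $\pi_0\TR=\prod_d\bZ[\pi_0(Z_d)/C_d]$. If $x_d$
is the first nonzero coordinate of $x$, then $g_d(x)$ is the transfer of $x_d$ to
$\bZ[\pi_0Z_d]$. This is nonzero, since it projects back to $d\,x_d$.
\end{proof}

The case $Z_n=*$ is $\TR(\bS)=\TR(\bS;\bS)$. The units of the rings
$\pi_0\bS^{C_n}$ define a class $1\in\pi_0\TR(\bS)$, all of whose ghost
coordinates are $1$.

\subsection{Morita invariance}

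A spectral functor $\theta\colon\cB\to\cC$ is a \textbf{Morita equivalence} if it
induces an equivalence on $\Perf$. Equivalently, it is an equivalence on mapping
spectra and the modules $\cC(-,\theta b)$ generate $\Perf(\cC)$. The next lemma is
proved by the usual argument; compare \cite[5.12]{BM}.

\begin{lem}\label{lem:morita}
Let $(\cB;N)\to(\cC;M)$ be a map of cofibrant pairs in which $\theta$ is a Morita
equivalence and $N\to\theta^*M$ is a pointwise equivalence. Then it induces
equivalences on every $T_n$ and on $\TR$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:detect} it suffices to treat the underlying spectra of the
$T_n$. The smash product of modules is exact in each variable, so
$\theta^{\wedge n}$ is again a Morita equivalence. By \eqref{eq:unwind} we are
reduced to showing that $\THH(\cB;\theta^*M)\to\THH(\cC;M)$ is an equivalence for
every bimodule $M$. Both sides preserve colimits in $M$, so we may take $M$ to be
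one of the generators $Z\wedge\cC(c,-)$ with $Z$ representable. The map is then
\[
  \cC(c,\theta-)\otimes_\cB\theta^*Z\longrightarrow\cC(c,-)\otimes_\cC Z.
\]
If $Z=\cC(-,\theta b)$, then $\theta^*Z\simeq\cB(-,b)$ and both sides are
$\cC(c,\theta b)$. Both sides are exact in $Z$, so the map is an equivalence for
every perfect $Z$.
\end{proof}

\section{Twistings of spectral and stable categories}\label{sec:tw}

In this section we make $K$-theory and $\TR$ into functors on one
$\infty$-category, and find the objects that corepresent diagrams of
endomorphisms.

\subsection{Twistings}

Let $J$ be the category with two objects and two parallel arrows. As in
\cite{CLMPZ}, a \textbf{twisting} is a $J$-diagram
$\alpha,\beta\colon\cC\rightrightarrows\cD$ of spectral categories. It determines
the pair $(\cC;M)$ with $M(a,b)=\cD(\alpha a,\beta b)$. Every pair arises in this
way, functorially: let $\cD$ consist of two copies of $\cC$, with the spectra
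$M(a,b)$ as maps from the first copy to the second, and trivial spectra in the
other direction.

Let $\Catp$ be the $\infty$-category of small idempotent-complete stable
$\infty$-categories and exact functors, and put $\Tw=\Fun(J,\Catp)$.

\begin{prop}\label{prop:rectify}
The functor $\Perf$ exhibits $\Tw$ as the $\infty$-categorical localization of the
category of twistings at the objectwise Morita equivalences.
\end{prop}

\begin{proof}
We combine two general results. First, spectral categories form a combinatorial
model category whose weak equivalences are the Dwyer--Kan equivalences, and
$\Perf$ exhibits $\Catp$ as the reflective localization of its underlying
$\infty$-category at the Morita equivalences \cite[2.4, 4.23]{BGT}. Second, for a
combinatorial model category, passing to the underlying $\infty$-category
commutes with $\Fun(J,-)$ \cite[1.3.4.25]{HA}. Since $\Fun(J,-)$ preserves
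reflective localizations, the claim follows. The first result is stated for
symmetric spectra. It transfers to orthogonal spectra by applying the derived
functors of the monoidal Quillen equivalence of \cite{MMSS} to mapping spectra.
\end{proof}

Spectral categories have functorial replacements with cofibrant mapping spectra
\cite[\S2]{BM}. Apply this replacement to $\cC$ and $\cD$, and take $T_n$ or $\TR$
of the resulting cofibrant pair. By Lemma~\ref{lem:morita} this inverts Morita
equivalences of twistings, and changes nothing if the pair was already cofibrant.
Hence $T_n$, $\TR$ and the ghost maps descend to $\Tw$. This also defines them for
arbitrary pairs.

For $\tau=(\alpha,\beta\colon\sC\rightrightarrows\sD)$ in $\Tw$, let
\[
  \End(\tau)=\sC\times_{\sD\times\sD}\Fun([1],\sD)
\]
be the stable $\infty$-category of objects $P\in\sC$ with a map
$\alpha P\to\beta P$. If $\tau=\Perf(\cC\rightrightarrows\cD)$, then the adjunction
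$\alpha_!\dashv\alpha^*$ and the formula $\alpha^*\beta_!P=M\otimes_\cC P$ give
$\End(\tau)\simeq\End(\cC;M)$, compatibly with base change. Thus
$K(\cC;M)=K\End(\tau)$.

\subsection{The universal diagrams}

For a finite poset $I$, let $\bS[I]$ be the spectral category in which
$\bS[I](a,b)$ is $\bS$ if $a\le b$ and trivial otherwise. The two inclusions
$I\rightrightarrows I\times[1]$ define an object
\[
  U(I)=\Perf\bigl(\bS[I]\rightrightarrows\bS[I\times[1]]\bigr)\in\Tw,
\]
whose pair is $(\bS[I];\bS[I])$.

\begin{lem}\label{lem:corep}
There is an equivalence $\Map_{\Tw}(U(I),\tau)\simeq\Map(I,\End(\tau))$, natural
in $I$ and $\tau$.
\end{lem}

\begin{proof}
The $\infty$-category $\Perf(\bS[I])$ consists of the compact objects of
$\Fun(I^{\mathrm{op}},\Sp)$. It is therefore the free object of $\Catp$ on $I$:
exact functors out of it are the same as functors out of $I$. Since $J$ is free on
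its two arrows, the left side is
\[
  \Map(I,\sC)\times_{\Map(I,\sD)\times\Map(I,\sD)}\Map(I\times[1],\sD),
\]
and this is the right side.
\end{proof}

Write $U^k=U(\{1<\dots<k\})$, so that $U^0=0$. The object $U^1$ corepresents
$\core\End$, where $\core$ denotes the space of objects, and the universal object
of $\End(U^1)=\End(\bS;\bS)$ is $\id_\bS$. Each element $i$ of the linear order
gives a map $v_i\colon U^1\to U^k$.

\section{Additivity on the universal flags}\label{sec:add}

Here we prove the criterion from the introduction and check it for $\TR$.

We recall the definition of $K$-theory for a stable $\infty$-category $\sE$
\cite{Wal,BGT}. An object of $S_k\sE$ is a sequence $P_1\to\dots\to P_k$ with
choices of cofibers. The choices are contractible, so
$\core S_k\sE\simeq\Map(\{1<\dots<k\},\sE)$. Direct sum makes the connected space
$|\core S_\bullet\sE|$ a commutative monoid, and $\Sigma K(\sE)$ is the
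corresponding connective spectrum. This is equivalent to the spectrum obtained by
iterating $S_\bullet$.

\begin{thm}\label{thm:criterion}
Let $F\colon\Tw\to\Sp$ be a functor such that
\begin{enumerate}
\item $F$ preserves finite sums, and
\item the maps $v_1,\dots,v_k$ induce an equivalence
$F(U^1)^{\oplus k}\to F(U^k)$ for every $k$.
\end{enumerate}
Then evaluation on $[\id_\bS]\in K_0\End(U^1)$ is a bijection
$\pi_0\Nat(K\End,F)\to\pi_0F(U^1)$.
\end{thm}

\begin{proof}
Finite sums and products agree in $\Catp$, hence in $\Tw$. On such an
$\infty$-category, product-preserving functors to spaces are equivalent to
product-preserving functors to commutative monoids, by forgetting the monoid
structure \cite[2.5]{GGN}. In particular $\Map(U,\tau)$ is a commutative monoid for
each $U\in\Tw$. Let $h_U(\tau)$ be the connective spectrum obtained by group
completing it. Group completion is left adjoint to $\Omega^\infty$, so (1) and the
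Yoneda lemma give
\begin{equation}\label{eq:yoneda}
  \Nat(h_U,F)\simeq\Nat(\Map(U,-),\Omega^\infty F)\simeq\Omega^\infty F(U).
\end{equation}
The same holds for $\Sigma F$.

By Lemma~\ref{lem:corep}, the functor $\core S_k\End$ is corepresented by $U^k$.
The Yoneda lemma therefore makes $U^\bullet$ a cosimplicial object with
$\core S_\bullet\End\simeq\Map(U^\bullet,-)$. The monoid structures on the two sides
agree by the uniqueness just quoted. Realizations of commutative monoids are
computed on underlying spaces, and group completion preserves colimits, so
$\Sigma K\End\simeq|h_{U^\bullet}|$. With $Y^\bullet=F(U^\bullet)$, we obtain from
\eqref{eq:yoneda} that
\[
  \Nat(K\End,F)\simeq\Nat(|h_{U^\bullet}|,\Sigma F)
  \simeq\Omega^\infty\Sigma\Tot Y^\bullet.
\]

The fiber of $\Tot_kY^\bullet\to\Tot_{k-1}Y^\bullet$ is $\Omega^kN^k$, where
$\pi_*N^k$ is the $k$th normalized cochain group of $\pi_*Y^\bullet$
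\cite[X.6--7]{BK}. By the Dold--Kan decomposition,
\[
  \pi_*N^k\cong\pi_*Y^k\Big/\sum_{j=1}^kd^j(\pi_*Y^{k-1}).
\]
The map $v_i$ corepresents the operation that sends a flag to its term $P_i$. So it
is the cosimplicial operator for the map $[1]\to[k]$ with $0\mapsto0$ and
$1\mapsto i$. If $k\ge2$, this map misses some $j\in\{1,\dots,k\}$, and then $v_i$
factors through $d^j$. By (2) the images of the $v_i$ generate $\pi_*Y^k$. Hence
$N^k=0$ for $k\ge2$. Since $Y^0=0$, we conclude that
\[
  \Tot Y^\bullet\simeq\Tot_1Y^\bullet\simeq\Omega F(U^1).
\]
Projection to $\Tot_1$ is restriction to the $1$-skeleton
$\Sigma h_{U^1}\to\Sigma K\End$, which is the map sending an object to its
$K$-theory class. Under \eqref{eq:yoneda} it is evaluation on $[\id_\bS]$.
\end{proof}

\begin{prop}\label{prop:cycles}
The functors $\TR$ and $\THH=T_1$ satisfy (1) and (2).
\end{prop}

\begin{proof}
By Lemma~\ref{lem:detect}, it is enough to check the corresponding statements on
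the simplices \eqref{eq:words}.

A finite sum in $\Tw$ is presented by the disjoint union of twistings, with trivial
mapping spectra between different components. A nontrivial cyclic word lies in a
single component. This gives (1).

For the pair $(\bS[I];\bS[I])$, a summand of \eqref{eq:words} is nontrivial only if
\[
  c^1_0\le\dots\le c^1_q\le c^2_0\le\dots\le c^n_q\le c^1_0.
\]
All of these elements are then equal. So \eqref{eq:words} is a wedge of spheres,
one for each element of $I$, and this gives (2).
\end{proof}

\section{The trace to $\TR$ and its ghost coordinates}\label{sec:trace}

We now prove Theorem~\ref{thm:main}. We define the trace, compute it on $\pi_0$,
and then pull it back to Waldhausen categories.

\subsection{Definition of the trace}

\begin{defn}
The \textbf{$\TR$-trace} $\trc\colon K\End\to\TR$ is the natural transformation
with $\trc[\id_\bS]=1\in\pi_0\TR(\bS)$. It exists, uniquely up to homotopy, by
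Theorem~\ref{thm:criterion} and Proposition~\ref{prop:cycles}.
\end{defn}

To pass to reduced $K$-theory, associate to
$\tau=(\alpha,\beta\colon\sC\rightrightarrows\sD)$ the object
$\tau_0=(\sC\rightrightarrows\sD\times\sD)$ with functors $(\alpha,0)$ and
$(0,\beta)$. Direct sum in $\sD$ gives a natural map $\tau_0\to\tau$. The bimodule of
$\tau_0$ is zero. So $\TR(\tau_0)=0$ and $\End(\tau_0)\simeq\sC$, and the functor
$\sC\to\End(\tau)$ is the inclusion of zero endomorphisms. Taking cofibers along
$\tau_0\to\tau$ gives the natural map
\[
  \trc\colon\widetilde K(\cC;M)\longrightarrow\TR(\cC;M).
\]

\subsection{The ghost coordinates}

A twisted endomorphism $f$ of $P$ gives a class in each of the two descriptions
\eqref{eq:unwind} of $T_n$. One is the trace of $f^{\circ n}$. The other is the trace
of
\[
  f^{\wedge n}\colon P^{\wedge n}\longrightarrow(M\otimes_\cC P)^{\wedge n}
  \simeq M^{\wedge n}_\rho\otimes_{\cC^{\wedge n}}P^{\wedge n},
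\]
where the equivalence rotates the copies of $P$.

\begin{prop}\label{prop:ghost}
In $\pi_0T_n(\cC;M)$ we have $g_n\trc[f]=\tr(f^{\circ n})=\tr(f^{\wedge n})$.
\end{prop}

\begin{proof}
Base change commutes with forming $f^{\circ n}$ and $f^{\wedge n}$. By
Lemma~\ref{lem:natural}, each of the three expressions is therefore a
transformation $\pi_0\core\End\to\pi_0T_n$ that is natural for maps of twistings. By
Proposition~\ref{prop:rectify}, each is then natural on the homotopy category of
$\Tw$. There the source is corepresented by $U^1$, so it suffices to compare the
three expressions for $f=\id_\bS$. All three are $1\in\pi_0\bS$.
\end{proof}

\begin{rmk}\label{rmk:unique}
The ghost maps of $\TR(\bS)$ are jointly injective on $\pi_0$ by
Lemma~\ref{lem:ghost}. So Theorem~\ref{thm:criterion} shows that $\trc$ is the only
natural transformation $K\End\to\TR$ on $\Tw$ with ghost coordinates
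$\tr(f^{\circ n})$. Likewise $g_1\trc$ is the only natural transformation
$K\End\to\THH$ that sends $[f]$ to $\tr(f)$. This characterizes the Dennis trace with
coefficients. Its restriction to identity endomorphisms is a natural map
$K(\sC)\to\THH(\sC)$ sending $[\bS]$ to $1$, and so it is the classical topological
Dennis trace by \cite[\S10]{BGT}.
\end{rmk}

\subsection{Spectral Waldhausen categories}

In the sense of \cite{CLMPZ}, a spectral Waldhausen category is a spectral category
$\cC$ with a Waldhausen category $\cC_0$ on the same objects and a spectral functor
$\Sigma^\infty\cC_0\to\cC$. Of the axioms we need only the following: the functor
$a\mapsto\cC(-,a)$ on $\cC_0$ preserves the zero object, sends weak equivalences to
equivalences, and sends pushouts along cofibrations to homotopy pushouts. A twisting
of such categories is a twisting $\alpha,\beta\colon\cC\rightrightarrows\cD$ with
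compatible exact functors $\cC_0\rightrightarrows\cD_0$. Its endomorphism category
$\End_0$ consists of the objects $a$ with a map $f\colon\alpha a\to\beta a$ in
$\cD_0$. Cofibrations and weak equivalences are taken from $\cC_0$.

Put $M=\cD(\alpha-,\beta-)$. Applying $\alpha$ and composing with $f$ gives a twisted
endomorphism
\[
  \cC(-,a)\longrightarrow M(-,a)\simeq M\otimes_\cC\cC(-,a),
\]
and this defines a functor $\End_0\to\End(\cC;M)$. The forgetful functor
$\End(\cC;M)\to\Perf(\cC)$ is exact and conservative, so our functor inherits the
three properties above. It therefore induces maps
\[
  |wS^{(m)}_\bullet\End_0|\longrightarrow|\core S^{(m)}_\bullet\End(\cC;M)|
\]
of iterated $S_\bullet$-constructions, and hence a map of $K$-theory spectra. It
preserves zero endomorphisms. Composing with $\trc$ gives
\[
  \widetilde K(\End_0)\longrightarrow\TR(\cC;M),
\]
whose ghost coordinates are given by Proposition~\ref{prop:ghost}. If $\cC$ is a
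point-set category of perfect modules over a ring spectrum $A$, twisted by an
$A$-bimodule, then Lemmas~\ref{lem:morita} and~\ref{lem:natural} identify the target
and the traces with those of $A$. This completes the proof of
Theorem~\ref{thm:main}. \qed

\section{Characteristic polynomials, periodic points, and zeta functions}
\label{sec:zeta}

Both remaining theorems are proved by reducing to a case in which a class in
$\pi_0\TR$ is determined by its ghost coordinates.

\subsection{Commutative rings}

Let $A$ be a discrete commutative ring. Then $T_n(A;A)$ is the $n$-fold subdivision of
$\THH(A)$, and it agrees with B\"okstedt's model by \cite{DMPSW}. Hesselholt and Madsen
\cite[Addendum 3.3]{HM} give natural isomorphisms
$\pi_0T_n^{C_n}\cong W_{\langle n\rangle}(A)$ with the Witt vectors indexed by the
divisors of $n$. They respect restriction, Verschiebung and ghost maps. Pass to the
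limit, and identify a big Witt vector $(a_d)$ with $\prod_d(1-a_dt^d)$. This gives the
natural homomorphism $w\colon\pi_0\TR(A)\to(1+tA[[t]])^\times$, and it satisfies
\begin{equation}\label{eq:dlog}
  -t\frac{d}{dt}\log w(x)=\sum_{n\ge1}g_n(x)t^n.
\end{equation}

For completeness we check that $w$ is an isomorphism. Let $n=p^am$, with $p$ prime,
$a\ge1$ and $p\nmid m$. The fiber of $\sR\colon T_n^{C_n}\to T_{n/p}^{C_{n/p}}$ is
$(T_n^{C_m})_{hC_{p^a}}$, whose $\pi_0$ is a quotient of $W_{\langle m\rangle}(A)$. The
composite from $W_{\langle m\rangle}(A)$ to $W_{\langle n\rangle}(A)$ is the
Verschiebung, which is injective. So $\sR$ is surjective on $\pi_1$, and there is no
$\lim^1$ term.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Adding the zero endomorphism of a complementary projective module changes neither side,
so we may assume that $f$ is a square matrix. Both sides are natural in $A$, so we may
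assume that $f$ is the generic matrix over $A=\bZ[x_{ij}]$. This ring is torsion-free,
so a power series with constant term $1$ is determined by its logarithmic derivative.
By \eqref{eq:dlog} and Proposition~\ref{prop:ghost}, it remains to see that
\begin{equation}\label{eq:newton}
  -t\frac{d}{dt}\log\det(1-tf)=\sum_{n\ge1}\tr(f^n)t^n.
\end{equation}
This follows by putting $f$ in triangular form over an algebraic closure of the fraction
field of $A$.
\end{proof}

An endomorphism of a perfect complex is represented by a chain map $(f_i)$ on a bounded
complex of finitely generated projective modules. Filtering by degree gives
$[f]=\sum(-1)^i[f_i]$, so
\begin{equation}\label{eq:complex}
  w(\trc[f])=\prod_i\det(1-tf_i)^{(-1)^i}.
\end{equation}

\subsection{Spherical group rings}

Let $X$ and $f$ be as in Theorem~\ref{thm:fuller}. There is no loss in taking $f$ to be
based, since any self-map of a connected complex is homotopic to a based one. Using the
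Kan loop group, we may assume that $X=BG$ and $f=B\phi$, where $G$ is a topological group
that is a CW complex and $\phi$ is an endomorphism of $G$. Then $\Omega X=G$, and
$\Omega^fX={}_\phi G$ is $G$ with the left action twisted by $\phi$. Tensoring with
$\bS[{}_\phi G]$ is restriction along $\phi$. The trivial module $\bS$ is perfect because
$X$ is finitely dominated. So the identity
\[
  e_f\colon\bS\longrightarrow\phi^*\bS
\]
is a twisted endomorphism, and we set $[f]=[e_f]$.

Let $\cL^fX$ be the space of paths $\gamma$ with $\gamma(0)=f(\gamma(1))$. The
\textbf{Fuller map} of $f$ is
\[
  \Psi^nf(x_1,\dots,x_n)=(f(x_n),f(x_1),\dots,f(x_{n-1})).
\]
Lemma~\ref{lem:ghost} applies to the $C_n$-spaces $\cL^{\Psi^nf}X^n$, and their $\TR$ is
denoted $\TR(X;f)$.

\begin{lem}\label{lem:loops}
There are equivalences
$T_n(\bS[G];\bS[{}_\phi G])\simeq\Sigma^\infty_+\cL^{\Psi^nf}X^n$ of $C_n$-spectra,
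compatible with \eqref{eq:diag}. Hence $\TR(\bS[G];\bS[{}_\phi G])\simeq\TR(X;f)$.
\end{lem}

\begin{proof}
Let $Z(G,\phi)$ be the cyclic bar construction of $G$ with coefficients in ${}_\phi G$.
It is the classifying space of the topological groupoid with objects $a\in G$ and a
morphism $g\colon a\to b$ whenever $ag=\phi(g)b$. Here the simplex $(g_1,\dots,g_q;h)$
has vertices $\phi(g_{j+1}\cdots g_q)\,h\,g_1\cdots g_j$ for $0\le j\le q$. Let $p$ be
the functor to $G$ that remembers $g$. The objects $a$ are themselves the components of a
natural transformation $\phi p\Rightarrow p$. The resulting homotopy is a map
\[
  \lambda\colon Z(G,\phi)\longrightarrow\cL^{B\phi}BG
\]
over $BG$. The source is a bundle with fiber $G$, the target is a fibration with fiber
$\Omega BG$, and on fibers $\lambda$ is the standard equivalence $G\to\Omega BG$. So
$\lambda$ is a weak equivalence.

Shifting the index on the copies of $M$ in \eqref{eq:words} by one identifies $T_n$ with
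$\Sigma^\infty_+Z(G^n,\Psi^n\phi)$, and \eqref{eq:diag} with the diagonal of spaces. The
map $\lambda$ is natural in $(G,\phi)$, so for $(G^n,\Psi^n\phi)$ it is
$C_n$-equivariant. When $n=rs$, its restriction to $C_r$-fixed points is the map
$\lambda$ for $(G^s,\Psi^s\phi)$. It is therefore an equivariant equivalence, compatible
with the diagonals.
\end{proof}

We recall the two invariants in Theorem~\ref{thm:fuller}. The Reidemeister trace
$R(f)\in H_0(\cL^fX)$ is the bicategorical trace $\tr(e_f)$, or equivalently the trace of
the twisted endomorphism that $f$ induces on the chains of the universal cover
\cite{Po,CP}. The infinite Fuller trace $R(\Psi^\infty f)\in\pi_0\TR(X;f)$ is the
compatible family of $C_n$-equivariant Reidemeister traces of the maps $\Psi^nf$.
Forgetting equivariance shows that its $n$th ghost coordinate is $R(\Psi^nf)$
\cite[Theorem 1.1]{MP}.

\begin{proof}[Proof of Theorem~\ref{thm:fuller}]
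The iterate $e_f^{\circ n}$ is $e_{f^{\circ n}}$. Under the shift of index in
Lemma~\ref{lem:loops}, $e_f^{\wedge n}$ is $e_{\Psi^nf}$. Indeed, in each case both maps
are the identity of the trivial module $\bS$. Proposition~\ref{prop:ghost} now says that
$g_n\trc[f]$ is $R(f^{\circ n})$ in one description of $T_n$ and $R(\Psi^nf)$ in the
other. So $\trc[f]$ and $R(\Psi^\infty f)$ have the same ghost coordinates, and they are
equal by Lemma~\ref{lem:ghost}.

Base change along $(\bS[G];\bS[{}_\phi G])\to(\bZ;\bZ)$ sends $e_f$ to the endomorphism
$f_*$ of $\bZ\otimes_{\bS[G]}\bS\simeq C_*(X;\bZ)$. By naturality, $x=\trc[f_*]$. Equations
\eqref{eq:complex} and \eqref{eq:newton} and the Hopf trace formula give
\[
  w(x)=\exp\Bigl(-\sum_{n\ge1}L(f^{\circ n})\frac{t^n}{n}\Bigr)=\zeta_f(t)^{-1}.\qedhere
\]
\end{proof}

\end{document}
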